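\documentclass[draftcls,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\snr}{\mathsf{snr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Pout}{P_{\rm out}}

\title{An Elementary Proof of the Outage Exponents of the Gaussian
MIMO Free-Space Optical Channel with PPM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scintillation limits the reliability of free-space optical links, and
at high signal-to-noise ratio (SNR) its effect is summarised by the
exponent of the outage probability. Letzepis and Guill\'en i
F\`abregas determined this exponent for multiple lasers and apertures
with pulse-position modulation, under lognormal, exponential and
gamma-gamma scintillation. We give a short, elementary proof of their
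theorem. The main step is deterministic: in an outage, the geometric
mean of the SNRs of the $\kappa$ weakest blocks is below a constant,
where $\kappa$ is the Singleton bound. The exponents then follow from
Markov's inequality. The proof needs neither large deviations theory
nor Bessel function asymptotics. It covers all code rates between zero
and one by the same argument, including those at which the Singleton
bound jumps.
\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{tmospheric} turbulence makes the irradiance at a
free-space optical (FSO) receiver fluctuate, an effect known as
\textit{scintillation}~\cite{andrews}. A codeword sees only a few
independent states of this slow process, so the natural measure of
reliability is the outage probability of a block-fading
channel~\cite{ozarow}. Letzepis and Guill\'en i
F\`abregas~\cite[Th.~V.1]{LG} found its signal-to-noise ratio (SNR)
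exponent for a multiple-input multiple-output (MIMO) link with
pulse-position modulation (PPM). For $B$ blocks and code rate $R_c$,
the exponent is proportional to the number of laser--aperture pairs
and to the Singleton bound
$\kappa=1+\lfloor B(1-R_c)\rfloor$~\cite{knopp,malkamaki,GC}. Further
scintillation models and hybrid links were treated
in~\cite{LGletter,hybrid}.

The proof in~\cite{LG} follows the method of~\cite{zheng,GC}. It
rescales the fading coefficients logarithmically, replaces the mutual
information by its pointwise limit, approximates the joint density,
applies Varadhan's lemma and solves the resulting minimisation. More
direct bounds are known for radio channels. Nguyen \textit{et al.}
bound the outage probability from below by capping the mutual
information~\cite{NGRlower}, and from above by means of a fixed SNR
threshold~\cite[Prop.~2]{NGRpower}. The threshold method is short,
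but it reaches the Singleton bound only when $B(1-R_c)$ is not an
integer. Similarly, the two bounds on the exponent
in~\cite[Th.~1]{NRGL} separate at the integer points. These points
include rate-$1/2$ coding over any even number of blocks, and the
theorem of~\cite{LG} does not exclude them. As we show in
Section~\ref{sec:csir}, the pointwise limit of the mutual information
is not enough to settle them.

In this paper we prove the whole theorem from one observation: an
outage forces the \textit{product} of the $\kappa$ smallest block SNRs
to be bounded. A product of independent variables is handled by a
single use of Markov's inequality, so each scintillation model
requires only a one-dimensional calculation. We have not seen this
product bound, or its derivation by a polynomial identity, in earlier
work. The other ingredients are known. The lower bound on the outage
probability is a crude form of that in~\cite{NGRlower}, and our
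estimate of the mutual information starts from the classical cutoff
rate~\cite{gallager}. Sums were bounded by products in the analysis of
equal gain combining in~\cite{sagias}, and the link between moments
and outage decay is used in~\cite{coon}. Much finer results on the
left tail of a single lognormal sum can be found
in~\cite{gulisashvili,zhu}.

Sections~\ref{sec:model} and~\ref{sec:scint} describe the channel and
the scintillation models. Section~\ref{sec:prelim} gives two bounds on
the mutual information. Section~\ref{sec:csir} states the theorem and
the product bound, and Section~\ref{sec:conc} concludes. All proofs
are in the Appendices. Logarithms are natural throughout.

\section{System Model}\label{sec:model}
We use the model of~\cite{LG}. Each of $M$ lasers sends the same
$Q$-ary PPM symbol, $Q\geq2$, and the outputs of $N$ apertures are
added with equal gains. A codeword occupies $B$ blocks. Channel state
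information is available at the receiver only (CSIR), and all blocks
have the same power. One channel use in block $b$ is
\begin{equation}\label{eq:channel}
\mathbf y=\sqrt{\rho_b}\,\mathbf x+\mathbf z,\qquad
\rho_b=\snr\left(\frac{c}{MN}\sum_{m=1}^M\sum_{n=1}^N
\tilde h_b^{m,n}\right)^{2},
\end{equation}
where $\mathbf x$ is one of the standard basis vectors
$\mathbf e_1,\dots,\mathbf e_Q$ of $\mathbb R^Q$ and $\mathbf z$ is a
standard Gaussian vector. The $BMN$ coefficients $\tilde h_b^{m,n}$
are independent copies of a positive random variable $\tilde H$. The
normalising constant $c>0$ does not depend on $\snr$, and its value
plays no role.

The code rate satisfies $0<R_c<1$.\footnote{At $R_c=0$ and $R_c=1$ the
outage probability is identically $0$ and $1$ respectively, so these
endpoints are necessarily outside the theorem.} We write
\begin{equation}
\theta\triangleq B(1-R_c),\qquad
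\kappa\triangleq1+\lfloor\theta\rfloor .
\end{equation}
Thus $\kappa$ is the least integer exceeding $\theta$, and
$0<\theta<\kappa\leq B$.

\section{Scintillation Distributions}\label{sec:scint}
In the \textit{lognormal} model, $\log\tilde H$ is Gaussian with some
mean $\mu$ and variance $\sigma^2=\log(1+\sigma_I^2)$, where
$\sigma_I^2>0$ is the scintillation index.

In the \textit{exponential} model, $\tilde H$ has density
$\lambda e^{-\lambda h}$ for some $\lambda>0$.

In the \textit{gamma-gamma} model~\cite{habash}, $\tilde H$ is the
product of two independent unit-mean gamma variables with shapes
$\alpha,\beta>0$. Here a gamma variable of shape $a$ has density
proportional to $v^{a-1}e^{-\lambda v}$ on $v>0$, for some
$\lambda>0$. We will not need the Bessel function form of the density
of $\tilde H$.

\section{Information Theoretic Preliminaries}\label{sec:prelim}
Let $I(\rho)$ be the mutual information, in nats, between a uniform
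PPM symbol $\mathbf x$ and $\sqrt\rho\,\mathbf x+\mathbf z$. An
\textit{outage} is the event that the average of $I(\rho_b)$ over the
blocks is less than the rate $R_c\log Q$. Equivalently,
\begin{equation}\label{eq:outage}
\sum_{b=1}^B\left(1-\frac{I(\rho_b)}{\log Q}\right)>\theta .
\end{equation}
We denote the probability of~\eqref{eq:outage} by $\Pout$. The
following lemma contains everything we use about $I$.

\begin{lemma}\label{lem:mi}
For every $\rho>0$,
\begin{equation}\label{eq:mi}
\frac{\rho}{\rho+4Q}\,\log Q\;\leq\;I(\rho)\;\leq\;
\min\left\{\frac{\rho}{2},\,\log Q\right\}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:mi}.
\end{IEEEproof}

\section{Outage Probability Analysis with CSIR}\label{sec:csir}
For $k=1,2$, the SNR exponents are defined by
\begin{equation}
d_{(\log\snr)^k}\triangleq
-\lim_{\snr\to\infty}\frac{\log\Pout}{(\log\snr)^k}.
\end{equation}

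\begin{theorem}[{Letzepis and Guill\'en i F\`abregas~\cite{LG}}]
\label{th:main}
Under lognormal, exponential and gamma-gamma scintillation
respectively, the following limits exist and satisfy
\begin{align}
d^{\rm ln}_{(\log\snr)^2}&=\frac{MN}{8\log(1+\sigma_I^2)}
 \bigl(1+\lfloor B(1-R_c)\rfloor\bigr),\label{eq:dln}\\
d^{\rm exp}_{(\log\snr)}&=\frac{MN}{2}
 \bigl(1+\lfloor B(1-R_c)\rfloor\bigr),\label{eq:dexp}\\
d^{\rm gg}_{(\log\snr)}&=\frac{MN}{2}\min(\alpha,\beta)
 \bigl(1+\lfloor B(1-R_c)\rfloor\bigr).\label{eq:dgg}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

The proof rests on the next result, which involves no probability and
no limits.

\begin{proposition}\label{prop:region}
Let $0<\rho_{(1)}\leq\dots\leq\rho_{(B)}$ be the block SNRs in
increasing order, and put
\[
\rho_-\triangleq\left(1-\frac{\theta}{\kappa}\right)\log Q,\qquad
\rho_+\triangleq\frac{2^{B+2}Q}{1-R_c}.
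\]
\begin{enumerate}
\item[(a)] If $\rho_{(\kappa)}\leq\rho_-$, then there is an outage.
\item[(b)] If there is an outage, then
$\bigl(\rho_{(1)}\cdots\rho_{(\kappa)}\bigr)^{1/\kappa}\leq\rho_+$.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:region}.
\end{IEEEproof}

Proposition~\ref{prop:region} explains the common form
of~\eqref{eq:dln}--\eqref{eq:dgg}. The $\kappa$ weakest blocks contain
$\kappa MN$ fading coefficients. An outage occurs if all of them are
below a constant times $\snr^{-1/2}$, and only if their geometric mean
is below another constant times $\snr^{-1/2}$. For the three
distributions considered, these two events have the same exponent,
namely $\kappa MN$ times that of one coefficient.

To see why an estimate such as the lower bound in~\eqref{eq:mi} is
needed, take $B=2$, $R_c=1/2$, $M=N=1$ and exponential scintillation.
Replace $I(\rho)$ by $\max\{0,1-1/\rho\}\log Q$, a continuous
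nondecreasing function with the same limits at $0$ and $\infty$. The
event $\rho_1\leq1$ then causes an outage whatever the value of
$\rho_2$. Its probability is of order $\snr^{-1/2}$,
whereas~\eqref{eq:dexp} gives the exponent $1$. Hence an argument that
uses only the two limits of $I$ cannot prove the theorem at integer
$\theta$.

Our proof also includes the case $\alpha=\beta$ without change. The
Bessel approximation used in~\cite{LG} requires $\alpha\neq\beta$.

\section{Conclusion}\label{sec:conc}
We have given an elementary proof of the outage exponents of the
Gaussian MIMO FSO channel with PPM. The outage event lies between a
condition on the largest of the $\kappa$ weakest block SNRs and a
condition on their geometric mean. This gives the
bounds~\eqref{eq:sandwich} below, which hold at every SNR and for
every scintillation distribution. Their constants are crude, but they
yield the exact exponents in the lognormal, exponential and
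gamma-gamma cases at every rate $0<R_c<1$.

\appendices

\section{Proof of Lemma~\ref{lem:mi}}\label{app:mi}
The input takes $Q$ values, so $I\leq\log Q$. It has unit energy in
$Q$ real dimensions, so the capacity of the Gaussian
channel~\cite{gallager} gives
$I\leq\frac Q2\log(1+\rho/Q)\leq\rho/2$.

For the lower bound, let $f_q$ be the output density given
$\mathbf e_q$, and let $\pi_q=f_q(\mathbf y)/\sum_rf_r(\mathbf y)$ be
the posterior probability of $\mathbf e_q$. Completing the square
gives $\int\sqrt{f_qf_r}=w\triangleq e^{-\rho/4}$ for $q\neq r$. The
conditional entropy of the input is $\Delta\triangleq\log Q-I$.
Jensen's inequality, applied to the sum and then to the expectation,
gives the cutoff rate bound
\begin{align*}
\Delta=\EE\Bigl[2\sum_q\pi_q\log\pi_q^{-1/2}\Bigr]
&\leq\log\EE\Bigl[\Bigl(\sum_q\sqrt{\pi_q}\Bigr)^2\Bigr]\\
&=\log\Bigl(\frac1Q\sum_{q,r}\int\sqrt{f_qf_r}\Bigr)
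=\log\bigl(1+(Q-1)w\bigr).
\end{align*}
Using $\log x\leq x-1$ twice, we obtain
\[
\Delta\leq(Q-1)w,\qquad
I\geq-\log\frac{1+(Q-1)w}{Q}\geq\frac{(Q-1)(1-w)}{Q}.
\]
Therefore $QI\geq(e^{\rho/4}-1)\Delta\geq\frac\rho4(\log Q-I)$, which
rearranges to the lower bound in~\eqref{eq:mi}.

\section{Proof of Proposition~\ref{prop:region}}\label{app:region}
(a) By the upper bound in~\eqref{eq:mi}, every term
of~\eqref{eq:outage} is nonnegative. A term with $\rho_b\leq\rho_-$ is
at least $1-\rho_-/(2\log Q)>\theta/\kappa$. There are at least
$\kappa$ such terms, so the sum exceeds $\theta$.

(b) Put $u_b=4Q/\rho_b$. For $S\subseteq\{1,\dots,B\}$ put
$u_S=\prod_{b\in S}u_b$, with $u_\emptyset=1$. Differentiating
$t^{-\theta}\prod_b(1+tu_b)=\sum_Su_S\,t^{|S|-\theta}$ at $t=1$ gives
\begin{equation}\label{eq:identity}
\left(\sum_{b=1}^B\frac{u_b}{1+u_b}-\theta\right)
\prod_{b=1}^B(1+u_b)=\sum_S\bigl(|S|-\theta\bigr)u_S .
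\end{equation}
The lower bound in~\eqref{eq:mi} says that
$u_b/(1+u_b)\geq1-I(\rho_b)/\log Q$, so the left side
of~\eqref{eq:identity} is positive in an outage. On the right side,
the empty set contributes $-\theta$, and no set with $|S|<\kappa$
contributes a positive amount. Hence
\[
\theta<B\sum_{|S|\geq\kappa}u_S .
\]
Some $S$ with $|S|\geq\kappa$ therefore has
$u_S>\theta/(B2^B)=4Q/\rho_+$. Since $4Q/\rho_+<1$, we also have
$u_S^{1/|S|}>4Q/\rho_+$. That is, the geometric mean of the $\rho_b$
over $S$ is less than $\rho_+$. The geometric mean of the $\kappa$
smallest $\rho_b$ is no larger.

\section{Proof of Theorem~\ref{th:main}}\label{app:main}
Let $D=\kappa MN$ and $x_\pm=c^{-1}\sqrt{\rho_\pm/\snr}$. We first
show that, for all $\snr>0$ and $s>0$,
\begin{equation}\label{eq:sandwich}
\Pr\bigl(\tilde H\leq x_-\bigr)^{D}\;\leq\;\Pout\;\leq\;
\binom B\kappa\Bigl(x_+^{s}\,\EE\bigl[\tilde H^{-s}\bigr]\Bigr)^{D}.
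\end{equation}
If the $D$ coefficients of the first $\kappa$ blocks are all at most
$x_-$, then $\rho_{(\kappa)}\leq\rho_-$ by~\eqref{eq:channel}. The
lower bound thus follows from Proposition~\ref{prop:region}(a).

For the upper bound, the arithmetic--geometric mean inequality gives
$\rho_b\geq c^2\snr\prod_{m,n}(\tilde h_b^{m,n})^{2/(MN)}$. By
Proposition~\ref{prop:region}(b), an outage then implies
\[
\prod_{b\in S}\prod_{m,n}\bigl(x_+/\tilde h_b^{m,n}\bigr)^{s}\geq1
\]
for at least one of the $\binom B\kappa$ sets $S$ of size $\kappa$.
For fixed $S$, this product has $D$ independent factors, each with
mean $x_+^s\EE[\tilde H^{-s}]$. Markov's inequality and the union
bound complete the proof of~\eqref{eq:sandwich}.

Now let $\tau=\frac12\log\snr\to\infty$, so that
$\log x_\pm=-\tau+O(1)$.

\subsection{Lognormal case}
On the interval $[\log x_--1,\log x_-]$, the Gaussian density of
$\log\tilde H$ is uniformly $\exp(-\tau^2/(2\sigma^2)+O(\tau))$. This
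bounds $\Pr(\tilde H\leq x_-)$ from below. Next,
$\EE[\tilde H^{-s}]=\exp(-s\mu+s^2\sigma^2/2)$, so the choice
$s=\tau/\sigma^2$ gives
\[
x_+^s\,\EE\bigl[\tilde H^{-s}\bigr]
=\exp\bigl(-\tau^2/(2\sigma^2)+O(\tau)\bigr).
\]
By~\eqref{eq:sandwich}, $-\log\Pout=D\tau^2/(2\sigma^2)+O(\tau)$.
Dividing by $(\log\snr)^2=4\tau^2$ proves~\eqref{eq:dln}.

\subsection{Exponential and gamma-gamma cases}
Write $\tilde H=UV$ with $U$ and $V$ independent and $V$ a gamma
variable of shape $a$. In the exponential case, $a=1$ and $U=1$. In
the gamma-gamma case, $a=\min(\alpha,\beta)$ and $U$ is a gamma
variable of shape $\max(\alpha,\beta)$. The form of the gamma density
shows that, for some constant $C>0$,
\begin{align*}
\Pr(\tilde H\leq x)&\geq\Pr(U\leq1)\Pr(V\leq x)\geq Cx^a
 &&\text{for }0<x\leq1,\\
\EE\bigl[\tilde H^{-s}\bigr]&=\EE[U^{-s}]\,\EE[V^{-s}]<\infty
 &&\text{for }0<s<a.
\end{align*}
For each fixed $s\in(0,a)$, \eqref{eq:sandwich} therefore gives
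\[
Ds\tau-O(1)\leq-\log\Pout\leq Da\tau+O(1).
\]
Divide by $\log\snr=2\tau$, let $\snr\to\infty$, and then let
$s\uparrow a$. The exponent exists and equals $Da/2$, which
proves~\eqref{eq:dexp} and~\eqref{eq:dgg}.

\end{document}
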